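\documentclass[11pt,a4paper]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{parskip}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mech}{\mathbf{M}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ratio}{\mathsf{ratio}}
\newcommand{\absent}{\mathsf{absent}}
\newcommand{\present}{\mathsf{present}}

\title{Mechanism Design with Limited Commitment\\ Is Undecidable in Three Periods}
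\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal faces one agent with finitely many types and can commit only to the current period's mechanism. With two periods, Doval and Skreta reduce his problem to a constrained information design program. We determine how far this reduction extends. First, for every horizon, finite or infinite, a perfect Bayesian equilibrium exists, and the equilibrium payoffs are obtained by iterating their program with one more constraint: the principal must earn what he can guarantee when the continuation equilibrium is selected against him. Second, with three periods the principal's optimal payoff is uncomputable. Even with transferable utility and fixed finite sets of types and non-monetary allocations, no algorithm can tell whether he obtains almost all of his commitment payoff or almost none of it. We apply the result to adversarial equilibrium selection in two periods, and to games in which every allocation is chosen through a mechanism.
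\end{abstract}

\section{Introduction}\label{sec:intro}

This paper asks whether mechanism design with limited commitment has a general solution method. Under commitment, the revelation principle turns any finite problem into a linear program. The work of \citet{bester2001,bester2007} and \citet{ds2022,ds2024a} seeks a comparable tool for a principal who can commit for one period at a time. When a mechanism is followed by a final decision of the principal, \citet{ds2024a} provide one: the optimal mechanism solves an information design problem with finitely many constraints, and so it needs only a bounded number of posteriors. Longer relationships raise three questions:
\begin{enumerate}
\item Does an equilibrium exist when the principal chooses a new mechanism in each period?
\item Is there a program that delivers his best equilibrium payoff?
\item Can that payoff be computed, at least when types, allocations and periods are finite?
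\end{enumerate}
One might try to answer all three by backward induction, solving the two-period program at every belief and using its solution as the continuation payoff one period earlier. The next example shows that this can give the wrong value.

\begin{example}[Naive backward induction]\label{ex:naive}
The agent's type is $0$ or $1$ with equal probability. In period $1$ she may be hired; if she is not, both players get $0$. In period $2$ they can only communicate. In period $3$ the principal either takes a safe action, worth $2$ to him, or guesses her type, which is worth $3$ if he is right and $0$ otherwise. A hired agent gets $0$ from the safe action and $-1$ from either guess.

After hiring, the principal's best continuation payoff is $3$ at every belief. The agent is willing to reveal her type, because she expects a guess whatever she does. If this continuation is anticipated, she refuses to be hired, and the principal gets $0$.

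At the prior, however, every period-$2$ mechanism also has an equilibrium in which both types reject it and the safe action follows. If that equilibrium is played whenever the principal asks for information, he has no reason to ask. The agent then accepts to be hired, and he gets $2$.
\end{example}

In the example, the best outcome of the three-period game depends on the worst equilibria of two-period mechanisms. We call the highest payoff the principal can secure against the worst equilibrium his \emph{guarantee}.

Theorem~\ref{thm:recursion} answers the first two questions affirmatively, for finitely many types, compact sets of allocations, continuous payoffs and any horizon. The equilibrium payoffs are generated by the constrained information design program together with a single additional constraint, which says that the principal earns at least his guarantee. With $N$ types, the mechanisms he offers in equilibrium need at most $N^2+N+1$ posteriors.

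Theorem~\ref{thm:main}, our main result, answers the third question negatively. We construct three-period environments with transferable utility in which the commitment payoff is close to $1$. The best equilibrium payoff is close to $1$ if a given computer program runs forever, and it is at most a small number if the program halts. The types, the allocations and the prior do not depend on the program. Thus no algorithm approximates the value of limited commitment, whatever its running time. In particular, no revelation principle can effectively reduce all three-period problems to finite-dimensional programs with polynomial constraints.

The obstacle lies in the principal's deviations. To support one equilibrium, a mechanism must satisfy finitely many constraints, and Carath\'eodory's theorem bounds its size. To rule out all bad equilibria, it must satisfy a constraint for every vector of participation probabilities. Those probabilities multiply all likelihood ratios by the same factors, so the constraints link different output messages to one another. We choose payoffs for which these links force the output messages to list the successive steps of a computation.

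Section~\ref{sec:applications} gives two applications. In a two-period problem, the guarantee is uncomputable, and no computable bound applies to the number of messages needed to approach it. With five periods, Theorem~\ref{thm:main} also holds when there is no final decision and every allocation comes from a mechanism, as in \citet{ds2022}.

\paragraph{Related Literature:} We build on \citet{ds2024a}, whose bound on the number of posteriors extends that of \citet{letreust2019}, and on the game and the revelation principle in \citet{ds2022}. Lemma~\ref{lem:direct} is a version of their results. \citet{bester2001} treat many periods recursively, but, as \citet{ds2022} point out, their approach is confined to equilibria with a Markov structure. That bad continuation equilibria can help a principal who lacks commitment is known from \citet{ausubel1989}.

The method behind Theorem~\ref{thm:recursion} is the self-generation of \citet{aps1990}, with public randomization playing the same role as in \citet{hrr1995}. \citet{ds2024b} use self-generation to solve the sale of a durable good to a buyer with two types. \citet{whitmeyer2026} proves existence for a seller of many durable goods who observes the buyer's choice from a menu. We are not aware of an existence theorem for general payoffs and mechanisms. \citet{lomys2022} study a different game, in which a mediator controls information across periods.

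With commitment, optimal randomized mechanisms for one agent are computed by linear programming at any fixed horizon \citep{conitzer2002,zhang2021}. \citet{ppr2016} prove hardness results for dynamic mechanisms, and show that a seller without commitment may need several rounds of communication. Undecidability in planning with hidden states \citep{madani2003} relies on an unbounded horizon, whereas ours is three. Our construction uses the observation of \citet{cramton1995} and \citet{celik2011} that a rejection conveys information and thereby changes the agent's outside option. The guarantee is the objective in the literature on adversarial equilibrium selection \citep[e.g.,][]{mot2024}.

\section{The mechanism-selection game}\label{sec:model}

\paragraph{Primitives:} A principal (he) faces an agent (she) who knows her type $\omega\in\Omega$. The set $\Omega$ has $N$ elements and the prior $\mu_0$ has full support. There are $T$ periods, $2\le T\le\infty$, and in period $t$ an allocation in $A_t$ is determined. After a sequence $h$ of past allocations, the feasible set is $\mathcal A_t(h)\subseteq A_t$. For $t<T$ it contains an outside option $a^*$. We write $H_t$ for the feasible sequences of length $t-1$, and $H$ for the complete ones. The agent's and the principal's payoffs are $u,v:H\times\Omega\to\mathbb R$. Functions are extended linearly to lotteries and beliefs.

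\begin{assumption}[Maintained throughout]
Each $A_t$ is a compact metric space. Each $\mathcal A_t$ is continuous with nonempty compact values. The payoffs $u$ and $v$ are continuous in the product topology.
\end{assumption}

\paragraph{Mechanisms:} A mechanism at $h\in H_t$ is a tuple $\mech=(M,S,\varphi,\alpha)$. It consists of a finite set $M$ of inputs, a finite set $S$ of outputs, a device $\varphi:M\to\Delta(S)$, and an allocation rule $\alpha:S\to\mathcal A_t(h)$. The principal chooses $M$ and $S$ freely. We represent rejection by an additional input $\emptyset$, which produces an additional output $\emptyset$ with $\alpha(\emptyset)=a^*$.

\paragraph{Timing:} Each period $t<T$ begins with a public lottery, after which the principal offers a mechanism. The agent rejects it or privately submits an input. Both players observe the output, and the allocation is implemented. If $T$ is finite, in period $T$ the principal takes a \emph{decision} in $\mathcal A_T(h)$. Public lotteries are part of the equilibrium description and may depend on the public history. They and the principal's mixed actions have finite support.

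If $T=2$ and only one decision is feasible after $a^*$, this is the model in Section 4.1 of \citet{ds2024a}. If $T=\infty$ or $A_T$ is a singleton, it is the game in \citet{ds2022}. In both cases we take message sets to be finite.

\paragraph{Equilibrium:} At each public history, the principal has a belief about the agent's type and past inputs. A perfect Bayesian equilibrium (PBE) consists of beliefs and of strategies that are optimal at every history, for the principal and for every type. Beliefs do not change after public lotteries or moves of the principal. They follow Bayes' rule after any output that has positive probability under the current belief and the agent's strategy, and are otherwise unrestricted. A payoff vector $y=((y_\omega)_{\omega\in\Omega},y_P)$ lists the payoffs of the types and of the principal. We denote the principal's highest PBE payoff by $V$.

\section{Main results}\label{sec:main}

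\subsection{Existence and characterization}

Let $W$ assign a set $W(h',\nu)\subset\mathbb R^{N+1}$ of continuation payoffs to each $h'\in H_{t+1}$ and $\nu\in\Delta(\Omega)$. We call $W$ \emph{regular} if it has a compact graph and nonempty convex values.

\begin{definition}[Equilibrium of a mechanism]\label{def:Weq}
Fix $h\in H_t$, $\mu\in\Delta(\Omega)$ and a mechanism at $h$. Consider a strategy $\sigma:\Omega\to\Delta(M\cup\{\emptyset\})$, and a belief $\nu_s$ and a vector $y^s\in W((h,\alpha(s)),\nu_s)$ for each $s\in S\cup\{\emptyset\}$. Let $\beta(s|\omega)=\sum_m\sigma(m|\omega)\varphi(s|m)$ and $\tau(s)=\sum_\omega\mu(\omega)\beta(s|\omega)$. These objects form a \emph{$W$-equilibrium} if
\begin{enumerate}
\item $\tau(s)\nu_s(\omega)=\mu(\omega)\beta(s|\omega)$ for all $s$ and $\omega$, and
\item for each $\omega$, every $m$ in the support of $\sigma(\cdot|\omega)$ maximizes $\sum_s\varphi(s|m)y^s_\omega$ over $M\cup\{\emptyset\}$.
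\end{enumerate}
Its payoff vector is given by $y_\omega=\sum_s\beta(s|\omega)y^s_\omega$ and $y_P=\sum_s\tau(s)y^s_P$.
\end{definition}

Let $F_W(h,\mu)$ be the set of payoff vectors of all $W$-equilibria of all mechanisms. Define the guarantee $G_W$ and the operator $\B$ by
\begin{align}
G_W(h,\mu)&=\sup_{\mech}\ \min\{y_P: y\text{ is the payoff of a $W$-equilibrium of }\mech\},\label{eq:guarantee}\\
\B W(h,\mu)&=\conv\{y\in F_W(h,\mu): y_P\ge G_W(h,\mu)\}.\label{eq:operator}
\end{align}

If $T$ is finite, let $E_T(h,\mu)$ be the convex hull of the payoff vectors of the decisions that are optimal at $(h,\mu)$, and let $E_t=\B E_{t+1}$ for $t<T$.

If $T=\infty$, let $\underline u(h,\omega)$ and $\overline u(h,\omega)$ be the minimum and maximum of $u(\cdot,\omega)$ over the elements of $H$ that extend $h$, and likewise for $v$. Set
\[
W^0_t(h,\mu)=\prod_{\omega}[\underline u(h,\omega),\overline u(h,\omega)]\times[\underline v(h,\mu),\overline v(h,\mu)],\qquad W^{j+1}_t=\B W^j_{t+1},\qquad E_t=\bigcap_j W^j_t.
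\]

\begin{theorem}\label{thm:recursion}
Each $E_t$ is regular, and the set of PBE payoff vectors is $E_1(\mu_0)$. In particular, a PBE exists and $V$ is attained. Every PBE payoff arises in a PBE in which each mechanism prescribed by the principal's strategy has $M=\Omega$ and $|S|\le N^2+N+1$, is accepted, and is answered truthfully.
\end{theorem}

In the first period, the guarantee constraint does not bind at the principal's optimum. Substituting $\beta(s|\omega)=\tau(s)\nu_s(\omega)/\mu_0(\omega)$ therefore gives
\begin{align}\tag{CID}\label{eq:cid}
V=\max_{\tau,\,y^\emptyset}\ &\E_\tau[y_P]\\
\text{s.t. }&\begin{cases}
\E_\tau[\nu]=\mu_0,\\[2pt]
\E_\tau\Big[\frac{\nu(\omega)}{\mu_0(\omega)}y_\omega\Big]\ge\max\Big\{y^\emptyset_\omega,\ \E_\tau\Big[\frac{\nu(\omega')}{\mu_0(\omega')}y_\omega\Big]\Big\}&\text{for all }\omega,\omega'.
\end{cases}\nonumber
\end{align}
Here $\tau$ ranges over finitely supported distributions of triples $(a,\nu,y)$ with $y\in E_2(a,\nu)$, and $y^\emptyset$ ranges over $\bigcup_\nu E_2(a^*,\nu)$. Given $E_2$, this is a constrained information design problem. Guarantees enter only through $E_2$, and only when $T\ge3$.

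\subsection{The optimal payoff cannot be computed}

An environment is \emph{finite with transfers in $X$}, for a compact interval $X\ni0$, if it has the following form. The horizon is finite. In each period $t<T$ the allocation is a pair $(a_t,x_t)$, where $a_t$ lies in a finite set and $x_t\in X$ is paid by the agent. The outside option is $(a^*,0)$, the set $A_T$ is finite, and all sequences are feasible. Payoffs are
\[
u=\tilde u(a_1,\dots,a_T,\omega)-\textstyle\sum_t x_t,\qquad v=\tilde v(a_1,\dots,a_T,\omega)+\sum_t x_t,
\]
where $\tilde u$, $\tilde v$ and $\mu_0$ take rational values. The \emph{commitment payoff} is the most the principal can obtain by committing to a strategy to which the agent best responds.

We reduce from the halting problem for two-counter machines. Such a machine has two counters $z=(z_1,z_2)\in\{0,1,\dots\}^2$ and a finite set $Q$ of states, including an initial state $q_0$ and a halting state. Every non-halting state carries one instruction, of one of two kinds:
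\begin{itemize}
\item add one to $z_i$ and go to $q'$;
\item if $z_i=0$ go to $q'$, and otherwise subtract one from $z_i$ and go to $q''$.
\end{itemize}
On input $n$, the machine starts in state $q_0$ with $z=(n,0)$. There is a machine for which the set of inputs on which it halts is complete among recursively enumerable sets, and hence undecidable \citep[Chapter 14]{minsky1967}. We fix such a machine and consider inputs $n\ge3$.

\begin{theorem}\label{thm:main}
Fix $\eta\in(0,1/2)$ and a compact interval $X\supseteq[0,2]$. There is an algorithm that maps each $n$ to a finite environment with transfers in $X$ and $T=3$ such that:
\begin{enumerate}
\item the commitment payoff lies in $[1-\eta,1+\eta]$;
\item if the machine runs forever on input $n$, then $V\ge1-\eta$;
\item if the machine halts on input $n$, then $V\le\eta$.
\end{enumerate}
The types, the allocations and the prior do not depend on $n$. Consequently, no algorithm distinguishes the environments with $V\ge1-\eta$ from those with $V\le\eta$.
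\end{theorem}

Together, the two theorems determine the exact difficulty of the problem. Call an environment \emph{algebraic} if $T$ is finite, $\mu_0$ is rational, and $H$ and the graphs of $u$ and $v$ are semialgebraic sets described with rational coefficients.

\begin{cor}\label{cor:complete}
Given an algebraic environment and a rational $\bar v$, consider the question whether $V\ge\bar v$. It is decidable for $T=2$. For every finite $T\ge3$ it is $\Pi^0_1$-complete, that is, equivalent to the question whether a given program runs forever.
\end{cor}

\subsection{The construction}\label{sec:construction}

Fix an integer $K\ge18/\eta$. We use units in which $X\supseteq[0,K^2]$. Dividing all payoffs and transfers by $K^2/2$ gives the units of Theorem~\ref{thm:main}.

\paragraph{Moves:} We split the instructions into \emph{moves} $e=(q_e,q'_e,d_e,Z_e)$. A move leads from state $q_e$ to state $q'_e$, adds the vector $d_e$ to the counters, and requires the counters in $Z_e$ to be zero. Let $\mathbf e_i$ be the $i$th unit vector. An instruction of the first kind at $q$ gives the move $(q,q',\mathbf e_i,\emptyset)$. One of the second kind gives the moves $(q,q',0,\{i\})$ and $(q,q'',-\mathbf e_i,\emptyset)$. Every step of the machine is one of these moves.

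\paragraph{Types:} There are three \emph{gauges} $0,1,2$, whose likelihood ratios will store the counters. There is one \emph{inspector} $e$ for each move, and an inspector $\iota$ for the initial configuration. Gauges and inspectors form the set $\Sigma$, and each has prior probability $\varepsilon=1/(K|\Sigma|)$. Finally, there is a \emph{client} $c$, with probability $1/2-1/K$, and a \emph{buyer} $b$, with probability $1/2$. Let $\mu'$ be the prior conditional on $\omega\ne b$, so that $K\mu'(c)=K-2$.

\paragraph{Allocations:} In period $1$, $a_1\in\{\text{sell},a^*\}$. In period $2$, $a_2\in Q\cup\{r_0,r_1,r_2,a^*\}$, where $r_j$ is a reward that only gauge $j$ values. A decision $a_3$ names three numbers $o_0,o_1,o_2\in\{-1,0,K\}$, and takes or declines each of the following bets on the agent's type:
\begin{align*}
\ratio_{i,k}&=\frac{\one_i-2^k\one_0}{1+2^k},&&i\in\{1,2\},\ k\in\{-1,0,1,2,n,n+1\},\\
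\absent_\omega&=-\one_\omega,&&\omega\in\Sigma,\\
\present_\omega&=\one_\omega-\frac{\varepsilon}{\mu_0(c)}\one_c,&&\omega\in\Sigma.
\end{align*}
Here $\one_\omega$ pays $1$ if the type is $\omega$ and $0$ otherwise. Let $f(a_3,\omega)\in[-1,1]$ be the total payout of the bets taken, divided by the number of bets available. The principal's payoff will depend on $a_3$ only through $f$. Hence a decision is optimal if and only if it takes every bet with positive expected value and declines every bet with negative expected value.

A decision \emph{reads} $z\in\{-1,0,1,n\}^2$ if, for $i=1,2$, it takes $\ratio_{i,z_i}$ and declines $\ratio_{i,z_i+1}$. It \emph{raises the alarm} if
\begin{enumerate}
\item[(A1)] it takes $\absent_0$, $\absent_1$, $\absent_2$ and $\present_\iota$, or
\item[(A2)] for some move $e$, it takes $\absent_0$, $\absent_e$, and $\absent_i$ for all $i\in Z_e$.
\end{enumerate}
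Let $D$ be the event that $a_1=a_2=a^*$ and $a_3$ takes $\present_\omega$ for every $\omega\in\Sigma$.

\paragraph{Payoffs:} For $a=(a_1,a_2,a_3)$, gauges $j$ and moves $e$,
\begin{align*}
\tilde u(a,j)&=\one[a_2=r_j]+o_j\,\one[a_2=a^*],\\
\tilde u(a,\iota)&=\one[a_2=q_0,\ a_3\text{ reads }(n,0)],\\
\tilde u(a,e)&=2\cdot\one[a_2=q_e,\ a_3\text{ reads }(0,0)]-\one[a_2=q'_e,\ a_3\text{ reads }d_e],\\
\tilde u(a,c)&=\one[a_2\ne a^*]+K\,\one[a_2=a^*,\ a_3\text{ raises the alarm}],\\
\tilde u(a,b)&=K^2\,(1-\one[D]),\\
\tilde v(a,\omega)&=f(a_3,\omega)-K\,\one[\omega=c,\ a_2=a^*]-2K^3\,\one[\omega=b,\ a_1=a^*].
\end{align*}

The principal's problem resembles that of a durable-good monopolist. He can charge the buyer about $K^2$ in period $1$ only if a buyer who waits would get little, which requires $a_2=a^*$ with high probability. Once the buyer has bought, however, $a_2=a^*$ costs him the client. The threat is credible if he has no reliable way to keep the client in period $2$. The next two propositions show that he has such a way exactly when the machine halts.

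\begin{prop}[Small mechanisms have bad equilibria]\label{prop:bad}
Consider a period-$2$ mechanism after the allocation $(a^*,0)$, at belief $\mu'$. If the machine performs more than $|S|$ steps on input $n$, the mechanism has an $E_3$-equilibrium with $y_P\le6-K$.
\end{prop}

\begin{prop}[A halting run yields a reliable mechanism]\label{prop:good}
Suppose the machine halts on input $n$. Fix any period-$1$ allocation and any belief that gives positive probability to every type in $\Sigma$. There is a period-$2$ mechanism, with three inputs and nonnegative transfers, such that the event $\{\omega=c,\ a_2=a^*\}$ has probability zero in all its $E_3$-equilibria.
\end{prop}

To see the idea, say that an output represents the configuration $(q,z)$ if its allocation is $q$ and the likelihood ratio of gauge $i$ to gauge $0$ lies in $[2^{z_i},2^{z_i+1})$ for $i=1,2$. Let $C_k$ be the set of outputs that represent the $k$th configuration of the run. The client leaves if her rejection raises the alarm, and whether it can do so depends on which other types reject.

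To prevent (A1), some input $m$ must attract $\iota$ when all gauges participate. If $\bar x(m)$ is its expected transfer, this requires $\varphi(C_0|m)-\bar x(m)>0$. Now let gauge $i$ participate with probability $2^{-z_i}$, where $z$ is the $k$th counter vector. The inspector of the next move then gains $2$ on $C_k$ and loses $1$ on $C_{k+1}$. To prevent (A2), she must dislike $m$, which means
\begin{equation}\label{eq:double}
\varphi(C_{k+1}|m)-\bar x(m)>2\big(\varphi(C_k|m)-\bar x(m)\big).
\end{equation}
A positive bounded quantity cannot double forever, so the run must end.

\begin{remark}[Scope]
Theorems~\ref{thm:recursion} and~\ref{thm:main} hold, with the same proofs, if the principal may use at most $N$ inputs, as in the canonical game of \citet{ds2022}. The construction does use exact indifferences, a principal whose payoff depends on the type, and a game that continues after a rejection. It is not a single-crossing environment. Whether generic payoffs or single crossing restore computability is left open.
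\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Adversarial equilibrium selection in two periods}\label{sec:adversarial}

A principal who solves \eqref{eq:cid} counts on the agent playing the equilibrium he prefers. If he evaluates each mechanism by its worst equilibrium instead, his value is the guarantee. The optimistic problem needs at most $N^2+N+1$ outputs. The pessimistic problem admits no such bound.

\begin{cor}\label{cor:adversarial}
There is a computable sequence of finite two-period environments with transfers, with fixed types, allocations and prior, such that:
\begin{enumerate}
\item no algorithm computes the guarantee to within $1$;
\item no computable function of the environment bounds the number of outputs a mechanism needs for its worst equilibrium to be within $1$ of the guarantee.
\end{enumerate}
\end{cor}

\subsection{A mechanism in every period}\label{sec:every}

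In \citet{ds2022} the principal takes no decision on his own. This matters for our construction: if he could offer a mechanism in period $3$, he might ask for the agent's type before betting on it. Two further periods remove the incentive to ask.

\begin{theorem}\label{thm:five}
Conclusions 2 and 3 of Theorem~\ref{thm:main} also hold for a computable sequence of algebraic environments with five periods of mechanism offers and no final decision. The types, the allocations and the prior are again fixed.
\end{theorem}

In the added period $5$, the principal bets against the agent, so she values his ignorance. In period $4$, he charges her for that ignorance at a favorable rate. On balance he is hurt by information, and in period $3$ he chooses to learn nothing. The allocation sets in the added periods are finite unions of polytopes.

\appendix

\section{Omitted results and proofs of Section~\ref{sec:main}}

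\subsection{Existence and characterization}

\begin{lemma}[Direct mechanisms]\label{lem:direct}
Every $y\in F_W(h,\mu)$ is the payoff of a $W$-equilibrium of a mechanism with $M=\Omega$ and $|S|\le N^2+N+1$, in which every type participates and reports truthfully.
\end{lemma}

\begin{proof}
Take a $W$-equilibrium with payoff $y$. For each $s\in S\cup\{\emptyset\}$, collect the numbers $\beta(s|\omega)$, $\beta(s|\omega')y^s_\omega$ and $\tau(s)y^s_P$ in a vector of dimension $N+N^2+1$. By Carath\'eodory's theorem for cones, the sum of these vectors equals a combination of them with weights $\rho_s\ge0$, at most $N^2+N+1$ of which are positive.

Give the new mechanism one output for each $s$ with $\rho_s>0$, treating $\emptyset$ as an ordinary output if it is selected. This output has allocation $\alpha(s)$, has probability $\rho_s\beta(s|\omega)$ after the report $\omega$, and is followed by $(\nu_s,y^s)$. A rejection is followed by $(\nu_\emptyset,y^\emptyset)$. Rescaling preserves the first condition of Definition~\ref{def:Weq}. Type $\omega$ obtains from the report $\omega'$ what she obtained before by imitating $\omega'$, and her rejection payoff is unchanged. So truthful participation is optimal, and the payoff is $y$.
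\end{proof}

For $k\in\{1,2,\dots,\infty\}$, let $\B_k$ be the operator \eqref{eq:operator} with the supremum in \eqref{eq:guarantee} restricted to mechanisms with at most $k$ inputs and $k$ outputs. Thus $\B_\infty=\B$.

\begin{lemma}[Properties of the operator]\label{lem:operator}
Let $W$, $W'$ and $W^1,W^2,\dots$ be regular.
\begin{enumerate}
\item[(a)] Every mechanism has a $W$-equilibrium, and one that is worst for the principal.
\item[(b)] $\B_kW$ is regular.
\item[(c)] If $W\subseteq W'$ and $k\ge k'$, then $\B_kW\subseteq\B_{k'}W'$.
\item[(d)] If $W^j\downarrow W$ and $k_j\to\infty$ (possibly $k_j\equiv\infty$), then $\bigcap_j\B_{k_j}W^j=\B W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We repeatedly use the following limit property. Fix $M$ and $S$, and let $W^j\downarrow W$ (possibly $W^j\equiv W$). For each $j$ take a history, a belief, a mechanism with these message sets, and a $W^j$-equilibrium. Then a subsequence converges, and its limit is a $W$-equilibrium of the limit mechanism. Indeed, all the objects lie in compact sets, the graphs of $\mathcal A_t$ and $W^j$ are closed, and the conditions of Definition~\ref{def:Weq} are closed.

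(a) Map $(\sigma,(\nu_s,y^s)_s)$ to the set of $(\sigma',(\nu'_s,y'^s)_s)$ such that $\sigma'$ is optimal given $(y^s)_s$, each $\nu'_s$ satisfies the first condition of Definition~\ref{def:Weq} given $\sigma$, and $y'^s\in W((h,\alpha(s)),\nu_s)$. Restrict the vectors $y^s$ to a cube containing all values of $W$. The map has a closed graph and nonempty convex values, so Kakutani's theorem gives an equilibrium. A worst one exists by the limit property.

(b) By Lemma~\ref{lem:direct} and the limit property, $F_W$ has a compact graph. The restricted guarantee is lower semicontinuous. To see this, let $(h^j,\mu^j)\to(h,\mu)$ and fix a mechanism at $h$. By continuity of $\mathcal A_t$, it is a limit of mechanisms at $h^j$ with the same message sets. Their worst equilibria accumulate only at equilibria of the fixed mechanism. So the lower limit of the guarantees is at least the worst payoff of that mechanism, which was arbitrary.

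The set in braces in \eqref{eq:operator} therefore has a compact graph. It contains any maximizer of $y_P$ on $F_W(h,\mu)$, so it is nonempty. Taking convex hulls preserves compactness of the graph, by Carath\'eodory's theorem.

(c) Every $W$-equilibrium is a $W'$-equilibrium. Hence $F_W\subseteq F_{W'}$, and the guarantee for $(W,k)$ is at least that for $(W',k')$.

(d) One inclusion follows from (c). Conversely, let $y$ lie in every $\B_{k_j}W^j(h,\mu)$. For each $j$, write it as a convex combination of $N+2$ points of $F_{W^j}(h,\mu)$ that satisfy the $j$th guarantee constraint. Along a subsequence the weights converge, and the points converge to points of $F_W(h,\mu)$, by Lemma~\ref{lem:direct} and the limit property. Fix a mechanism. For large $j$, each point gives the principal at least the worst $W^j$-equilibrium payoff of that mechanism. So each limit point gives him at least its worst $W$-equilibrium payoff. Thus each limit point satisfies $y_P\ge G_W(h,\mu)$.
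\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
If $T$ is finite, $E_T$ is regular by the maximum theorem, and then so is each $E_t$. If $T=\infty$, compactness of $H$ and continuity of payoffs make $W^0_t$ regular. Moreover $\B W^0_{t+1}\subseteq W^0_t$, because the bounds tighten as histories lengthen and posteriors average to the current belief. By Lemma~\ref{lem:operator}, the $W^j_t$ are regular and decrease in $j$. Hence $E_t$ is regular and $E_t=\B E_{t+1}$.

\emph{Every PBE payoff lies in $E_1(\mu_0)$.} Fix a PBE. The agent's continuation payoff does not depend on her past inputs, since she optimizes and these inputs affect neither payoffs nor the principal's strategy. So each public history has a vector of continuation payoffs.

Suppose these vectors lie in a regular $W$ at the start of period $t+1$, where $W$ is evaluated at the past allocations and the marginal belief about the type. Consider a period-$t$ history with allocations $h$ and marginal belief $\mu$, a realization of the public lottery, and any offer. Let $\sigma(\cdot|\omega)$ be the average response of type $\omega$, taken over her past inputs under the principal's belief. If $\mu(\omega)=0$, use any past inputs. With the next period's beliefs and payoffs, $\sigma$ forms a $W$-equilibrium.

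Every offer thus gives the principal at least its worst $W$-equilibrium payoff. So each offer he makes with positive probability yields a point of $F_W(h,\mu)$ with $y_P\ge G_W(h,\mu)$. Averaging, the period-$t$ vector lies in $\B W(h,\mu)$. The claim follows by induction, starting from $E_T$ if $T$ is finite and from the $W^0_t$ otherwise.

\emph{Every $y\in E_1(\mu_0)$ is a PBE payoff.} We attach to each public history a belief $\mu$ and a promised vector in $E_t(h,\mu)$, starting from $(\mu_0,y)$. For $t<T$, the promise is a finite convex combination of points of $F_{E_{t+1}}(h,\mu)$ that satisfy the guarantee constraint. The public lottery selects one of them, and the principal offers the mechanism of Lemma~\ref{lem:direct}, which is followed by its truthful equilibrium. Any other offer is followed by a worst $E_{t+1}$-equilibrium of that offer. In both cases $(\nu_s,y^s)$ is the belief and the promise after output $s$. In a final period, the principal mixes over optimal decisions so as to deliver the promise.

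These strategies ignore past inputs. Beliefs about past inputs are given by Bayes' rule where it applies, and are otherwise chosen to have the prescribed marginal on $\Omega$.

Promised and actual payoffs coincide. For finite $T$ this follows by induction. For $T=\infty$ it follows because both satisfy the same recursion and lie in $W^0_t$, whose diameter vanishes uniformly as $t\to\infty$. By construction, no player has a profitable one-shot deviation. Payoffs are continuous, and beliefs follow Bayes' rule along any path the principal induces from a given history. The one-shot deviation principle therefore applies, and we have a PBE.
\end{proof}

\subsection{The reduction}

We prove the remaining results in a form that also covers Theorem~\ref{thm:five}. In the environment of Section~\ref{sec:construction}, let
\[
v^0(h,\omega)=x_1+x_2-K\,\one[\omega=c,\ a_2=a^*]-2K^3\,\one[\omega=b,\ a_1=a^*]
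\]
be the principal's payoff without the bets. We use only the regularity of $E_3$ and the following properties, all of which follow from its definition. A lottery over decisions is \emph{optimal at $\nu$} if it is supported on maximizers of $f(\cdot,\nu)$.
\begin{enumerate}
\item[(P1)] There is a function $\psi:\Delta(\Omega)\to[-1,1]$ such that every $y\in E_3(h,\nu)$ has $y_P=v^0(h,\nu)+\psi(\nu)$.
\item[(P2)] For every lottery $\lambda$ optimal at $\nu$, some $y\in E_3(h,\nu)$ has $y_\omega=u(h,\lambda,\omega)$ for all $\omega$.
\item[(P3)] For every $y\in E_3(h,\nu)$, some lottery $\lambda$ optimal at $\nu$ has $y_\omega\ge u(h,\lambda,\omega)$ for all $\omega$, with equality if $\nu(\omega)>0$.
\end{enumerate}

The \emph{default decision} at a belief takes exactly those $\ratio$ and $\present$ bets whose expected value is nonnegative, declines all $\absent$ bets, and sets $o_0=o_1=o_2=0$. It is optimal and does not raise the alarm.

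\begin{proof}[Proof of Proposition~\ref{prop:bad}]
By (P2), it suffices to specify the agent's strategy, the beliefs, and an optimal lottery after each output. Beliefs follow Bayes' rule, and put probability one on $c$ after outputs of probability zero. Every $s\in S$ is followed by the default decision. The buyer has probability zero and plays any best response.

Let $\bar x(m)$ be the expected transfer after input $m$, and let $\underline x=\min_{m\in M}\bar x(m)$. From input $m$, gauge $j$ obtains the probability of $r_j$ minus $\bar x(m)$. The client obtains the probability of $a_2\ne a^*$ minus $\bar x(m)$. These payoffs do not depend on beliefs. Fix a best input $m_j$ for each gauge and one for the client, and denote their values by $U_j$ and $U_c$. They lie in $[-\underline x,1-\underline x]$.

Suppose gauge $j$ sends $m_j$ with probability $\pi_j$ and otherwise rejects. The gauges have equal prior probabilities, so the default decision after $s\in S$ takes $\ratio_{i,k}$ if and only if
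\begin{equation}\label{eq:default}
\pi_i\,\varphi(s|m_i)\ge2^k\pi_0\,\varphi(s|m_0).
\end{equation}
This holds also when $s$ has probability zero. Hence the inspectors' payoffs from each input are determined by $\pi$ alone, and they obtain $0$ by rejecting. Unless stated otherwise, they play arbitrary best responses.

\emph{Case 1: $\underline x\le1-K$.} Let the default decision follow a rejection, so that rejecting yields $0$ to every type other than $b$. By participating, each such type can obtain at least $-\underline x-1\ge K-2$, so let all of them participate. Their payoffs before transfers are at most $2$, so they receive at least $K-4$ in expectation. By (P1), $y_P\le5-K$.

In the remaining cases we construct an equilibrium in which the client rejects. This suffices. A type other than $b$ who participates obtains at most $2$ before transfers and at least $-1$ after transfers, so she pays at most $3$ in expectation. Thus $y_P\le3-K\mu'(c)+1=6-K$.

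\emph{Case 2: $\underline x\ge1$.} Let the default decision follow a rejection. Since $U_j,U_c\le0$, the gauges and the client are willing to reject, and we let them do so.

\emph{Case 3: $1-K<\underline x<1$.} Now $-1<U_j<K$ and $U_c<K$. After a rejection, let the principal randomize $o_j$ so that its mean is $U_j$. This does not affect his payoff, and it makes any $\pi$ optimal for the gauges. Let the client reject. This is optimal for her provided that the decision after a rejection raises the alarm. It remains to choose $\pi$ and the inspectors' responses so that an optimal decision does so.

Let $\ell=|S|+1$, and let $(q^k,z^k)$, $k=0,\dots,\ell$, be the first configurations of the run on input $n$. Define
\[
C_k=\Big\{s\in S:\ a_2(s)=q^k\ \text{ and }\ 2^{z^k_i}\varphi(s|m_0)\le\varphi(s|m_i)<2^{z^k_i+1}\varphi(s|m_0)\ \text{ for }i=1,2\Big\},
\]
where $a_2(s)$ is the non-monetary part of $\alpha(s)$. Any two of these sets are equal or disjoint.

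Suppose first that $\varphi(C_0|m)\le\bar x(m)$ for every $m\in M$. Take $\pi=(1,1,1)$. By \eqref{eq:default}, inspector $\iota$ obtains $\varphi(C_0|m)-\bar x(m)\le0$ from input $m$, and we let her reject. After a rejection the gauges have probability zero, and the ratio of $\iota$ to $c$ is $\varepsilon/\mu_0(c)$. The four bets in (A1) then have expected value zero, so it is optimal to take them.

Otherwise, fix $m$ with $\varphi(C_0|m)>\bar x(m)$, and let $g_k=\varphi(C_k|m)-\bar x(m)$. We claim that $g_{k+1}\le2g_k$ for some $k<\ell$. If not, then $0<g_0<g_1<\dots<g_\ell$. The sets $C_1,\dots,C_\ell$ would be nonempty and distinct, hence disjoint, contradicting $\ell>|S|$.

Fix such a $k$, and let $e$ be the move made from $(q^k,z^k)$. Take $\pi=(1,2^{-z^k_1},2^{-z^k_2})$. By \eqref{eq:default}, the outputs with allocation $q_e$ at which the decision reads $(0,0)$ are exactly those in $C_k$. Since $z^{k+1}=z^k+d_e$, the outputs with allocation $q'_e$ at which it reads $d_e$ are exactly those in $C_{k+1}$. So input $m$ gives inspector $e$
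\[
2\varphi(C_k|m)-\varphi(C_{k+1}|m)-\bar x(m)=2g_k-g_{k+1}\ge0,
\]
and we let her participate with a best input. Gauge $0$ always participates. So does each gauge $i\in Z_e$, because $z^k_i=0$. After a rejection the bets in (A2) therefore have expected value zero, and it is optimal to take them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
Let $\nu$ be the belief. Let $\gamma_0,\dots,\gamma_\ell$ be the configurations of the run, which are distinct because it halts. Say that move $e$ \emph{applies} to $(q,z)$ if $q=q_e$, $z\ge0$, and $z_i=0$ for $i\in Z_e$. It then leads to $(q'_e,z+d_e)$. A move that applies to $\gamma_k$ leads either to $\gamma_{k+1}$ or, if it subtracts from an empty counter, to a pair with a coordinate equal to $-1$. No move applies to such a pair.

Let $\Gamma$ be the finite set consisting of the run and these pairs. Let $Y(\gamma_k)=4^k$, and let $Y=4^{\ell+1}$ on the other elements of $\Gamma$. Whenever a move applies to $\gamma\in\Gamma$ and leads to $\gamma'$, we have $\gamma'\in\Gamma$ and $Y(\gamma')\ge4Y(\gamma)$.

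\emph{The mechanism.} For $\gamma=(q,z)\in\Gamma$ and $\xi\in[1,2]$, define
\[
w_0(\gamma,\xi)=Y(\gamma),\qquad w_i(\gamma,\xi)=Y(\gamma)\,\xi\,2^{z_i}\frac{\nu(0)}{\nu(i)}\quad(i=1,2).
\]
Let $\bar w\ge1$ be an upper bound on $\sum_\gamma w_m(\gamma,\xi)$ over all $m$ and $\xi$. Let $\delta=1/(2\bar w)$, and let $\Xi\subset(1,2)$ be a finite set with $J>8\bar w$ elements.

The inputs are $0,1,2$. After input $m$, each output $(\gamma,\xi)\in\Gamma\times\Xi$ has probability $\delta w_m(\gamma,\xi)/J$, and its allocation is the state of $\gamma$. The remaining probability, which is at least $1/2$, goes to an output with allocation $r_m$. The transfer is $\delta/2$ at every output. A move lowers a counter by at most one. Hence, whenever a move leads from $\gamma$ to $\gamma'$,
\begin{equation}\label{eq:growth}
\varphi(\gamma',\xi|m)\ge2\varphi(\gamma,\xi|m)\qquad\text{for all }m\text{ and }\xi.
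\end{equation}

\emph{Its equilibria.} Fix an $E_3$-equilibrium, and attach to each output the lottery given by (P3). For a type with positive probability, replacing continuation payoffs by the payoffs of these lotteries does not change the value of any choice she makes, and does not raise the value of any other choice. So her behavior remains optimal, and we compute payoffs from the lotteries.

Gauge $j$ obtains at least $1/2-\delta/2$ from input $j$, and $-\delta/2$ from the other inputs. She therefore sends $j$ with some probability $\pi_j$ and otherwise rejects. If $\pi_0=1$, every output $((q,z),\xi)$ has positive probability, and the posterior ratio of gauge $i$ to gauge $0$ is
\begin{equation}\label{eq:ratio}
\pi_i\,\xi\,2^{z_i}.
\end{equation}

No output of the mechanism has allocation $a^*$. So suppose, for a contradiction, that $\nu(c)>0$ and the client rejects with positive probability. Participation gives her $1-\delta/2>0$. Hence some decision that is optimal after a rejection raises the alarm. The belief after a rejection follows Bayes' rule, and $\nu$ is positive on $\Sigma$. Thus this decision can take $\absent_\omega$ only if type $\omega$ never rejects, and it can take $\present_\iota$ only if $\iota$ sometimes rejects.

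If (A1) holds, then $\pi=(1,1,1)$ and $\iota$ sometimes rejects. By \eqref{eq:ratio} and $1<\xi<2$, every optimal decision after $(\gamma_0,\xi)$ reads $(n,0)$. Input $0$ then gives $\iota$ at least $\delta-\delta/2>0$, whereas rejection gives her $0$. This is a contradiction.

If (A2) holds for the move $e$, then $\pi_0=1$, $\pi_i=1$ for $i\in Z_e$, and inspector $e$ participates. We show that every input $m$ gives her a negative payoff. Call $\xi\in\Xi$ \emph{tied} if $\pi_1\xi$ or $\pi_2\xi$ is an integer power of $2$. Since $\Xi\subset(1,2)$, at most two values are tied. Outputs with a tied $\xi$ contribute at most $2\cdot2\cdot\delta\bar w/J<\delta/2$ to her payoff before transfers.

Now let $\xi$ not be tied. By \eqref{eq:ratio}, no $\ratio$ bet has expected value zero after an output $(\gamma,\xi)$. Suppose that $\gamma=(q_e,z)$ and that the decision after $(\gamma,\xi)$ reads $(0,0)$. Then
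\[
1<\pi_i\,\xi\,2^{z_i}<2\qquad(i=1,2).
\]
Since $\pi_i\xi<2$, this implies $z\ge0$. For $i\in Z_e$ we have $\pi_i=1$, so it implies $z_i=0$. Thus $e$ applies to $\gamma$ and leads to $\gamma'=(q'_e,z+d_e)\in\Gamma$. By \eqref{eq:ratio}, the decision after $(\gamma',\xi)$ reads $d_e$. By \eqref{eq:growth}, her expected loss there is at least her expected gain at $(\gamma,\xi)$. Distinct $\gamma$ lead to distinct $\gamma'$, so the outputs whose $\xi$ is not tied contribute at most $0$ in total.

After paying $\delta/2$, her payoff from $m$ is negative. She would rather reject, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:recursion}, $V$ is the maximum of $y_P$ on $F_{E_2}(\mu_0)$. Note that $K>36$.

\emph{The machine runs forever.} Let $p=1-7/K$. In period $1$, offer two inputs. ``Buy'' leads to $(\text{sell},pK^2)$ and ``wait'' leads to $(a^*,0)$. The buyer buys and all other types wait. A rejection is followed by the same belief and continuation as waiting.

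After waiting, the belief is $\mu'$. The principal offers a mechanism with one input, which yields $(a^*,0)$ with probability $p$ and $(r_0,0)$ otherwise. After each output, and after a rejection, the belief stays at $\mu'$ and the default decision follows. That decision takes all $\present$ bets, whose expected value at $\mu'$ is zero. Every type obtains $0$ from $a^*$ and at least $0$ from $r_0$, so all participate. The principal obtains at least $-p(K-2)-1\ge6-K$. By Proposition~\ref{prop:bad} this is at least his guarantee, so this continuation lies in $E_2$. It gives the buyer $(1-p)K^2$.

After buying, the principal is certain of type $b$. Her payoff before transfers no longer depends on what happens, so she pays nothing more in expectation in any equilibrium of any mechanism. By (P1), the mechanism that always yields $(a^*,0)$, followed by the default decision, maximizes his payoff. This continuation also lies in $E_2$.

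The buyer is indifferent between buying and waiting. Any other type obtains at least $0$ by waiting and at most $K-pK^2<0$ by buying. So we have an $E_2$-equilibrium, and
\[
V\ge\tfrac12(pK^2-1)+\tfrac12(6-K)\ge\frac{K^2}{2}\Big(1-\frac8K\Big).
\]

\emph{The commitment payoff.} The agent's incentives in this construction do not depend on whether the machine halts. So the same lower bound holds under commitment for every $n$. By always rejecting, the buyer secures $0$ and the other types secure $-1$. Hence the buyer pays at most $K^2$ in expectation and the others at most $K+1$. The commitment payoff is therefore at most $K^2/2+(K+1)/2+1\le(K^2/2)(1+2/K)$.

\emph{The machine halts.} Take a period-$1$ mechanism and an $E_2$-equilibrium that attain $V$. Write each continuation vector as a finite lottery over payoffs of $E_3$-equilibria that satisfy the guarantee constraint. Call a period-$1$ output together with a realization of this lottery a \emph{node}. Attach to each period-$2$ output the lottery over decisions given by (P3). This defines a finitely supported distribution of the type, the node, the allocations and the transfers. Under it, each type's equilibrium payoff is her expected value of $u$, and $V\le\E[v^0]+1$. Let $L$ be the event $\{\omega=b,\ a_1=a^*\}$.

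Consider a node with positive probability at which every type in $\Sigma$ has positive probability, and condition on it. By (P1), the principal's payoff exceeds the period-$1$ terms of $v^0$ by at most $\E[x_2]-K\Pr(\omega=c,a_2=a^*)+1$. By Proposition~\ref{prop:good}, his guarantee falls short of those terms by at most $1$. Hence
\begin{equation}\label{eq:node1}
K\Pr(\omega=c,\ a_2=a^*\mid\text{node})\le\E[x_2\mid\text{node}]+2.
\end{equation}
Participation in period $2$ bounds the transfer. A type other than $b$ pays at most her expected $\tilde u$ plus $1$. For types in $\Sigma$ we have $\tilde u\le K$, and for the client $\tilde u\le1+K\one[a_2=a^*,\text{ alarm}]$. The buyer pays at most $0$ if $a_1=\text{sell}$, and at most $K^2$ otherwise. Substituting in \eqref{eq:node1},
\begin{equation}\label{eq:node2}
K\Pr(\omega=c,\ a_2=a^*,\text{ no alarm}\mid\text{node})\le4+K\Pr(\omega\in\Sigma\mid\text{node})+K^2\Pr(L\mid\text{node}).
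\end{equation}

Now consider an outcome with positive probability in which $\omega=c$ and $D$ occurs. The final belief gives positive probability to $c$, and an optimal decision takes every $\present$ bet. So this belief gives positive probability to every type in $\Sigma$, and so does the belief at the preceding node. Moreover, $\absent_0$ has negative expected value, so the alarm is not raised. Such outcomes are thus counted on the left side of \eqref{eq:node2}. Weighting by the probabilities of the nodes, summing, and using $\mu_0(\Sigma)=1/K$, we obtain
\begin{equation}\label{eq:D}
K\Pr(\omega=c,\ D)\le5+K^2\Pr(L).
\end{equation}

Let $x=x_1+x_2$. A type $\omega\ne b$ secures $-1$ by rejecting twice, so $\E[x|\omega]\le K+1$. The buyer can imitate the client in both periods, so by (P3)
\[
K^2-\E[x|b]\ \ge\ K^2\big(1-\Pr(D|c)\big)-\E[x|c].
\]
Since $\mu_0(c)\ge1/3$, this and \eqref{eq:D} give $\E[x|b]\le K+1+3K\big(5+K^2\Pr(L)\big)$. Therefore
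\[
V\le1+(K+1)+\tfrac32K\big(5+K^2\Pr(L)\big)-2K^3\Pr(L)\le9K=\frac{K^2}{2}\cdot\frac{18}{K}.
\]

Dividing by $K^2/2$ and using $K\ge18/\eta$ gives the three conclusions. The input $n$ affects only the stakes of four $\ratio$ bets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
For finite $k$, let $E^k_T=E_T$ and $E^k_t=\B_kE^k_{t+1}$. Let $V^k$ be the maximum of $y_P$ on $E^k_1(\mu_0)$. By Lemma~\ref{lem:operator} and backward induction, $E^k_t\downarrow E_t$, so $V^k\downarrow V$.

In an algebraic environment, the graph of $E^k_t$ is described by a first-order formula over the reals that can be written down from the data. Indeed, Lemma~\ref{lem:direct} bounds the size of the mechanisms in $F_W$, the integer $k$ bounds those in the guarantee, and $N+2$ points suffice for the convex hull. The first-order theory of the reals is decidable \citep{tarski1951}, so we can decide whether $V^k<\bar v$.

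If $T=2$, then $V=V^1$, since both equal the maximum of $y_P$ on $F_{E_2}(\mu_0)$. For any finite $T$, we have $V<\bar v$ if and only if $V^k<\bar v$ for some $k$. So the question whether $V\ge\bar v$ is in $\Pi^0_1$. It is complete for $T=3$ by Theorem~\ref{thm:main} with $X=[0,2]$ and $\bar v=1/2$. For larger $T$, add initial periods in which only $a^*$ is feasible and in which payoffs are unaffected. The lower bound on $V$ survives, since the principal can learn nothing in those periods. The upper bound also survives. Any outcome of the initial periods together with the period of the sale is the outcome of a single mechanism with continuation payoffs in $E_2$, whose inputs are the agent's contingent plans for those periods. The plan of always rejecting secures $-1$, and the buyer can imitate the client's plan. These are the only first-period incentives used in the proof of the upper bound.
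\end{proof}

\section{Proofs of Section~\ref{sec:applications}}

\begin{proof}[Proof of Corollary~\ref{cor:adversarial}]
Delete period $1$ and type $b$ from the environment of Section~\ref{sec:construction}, and take $\mu'$ as the prior. The proofs of Propositions~\ref{prop:bad} and~\ref{prop:good} are unaffected. The guarantee is at least $-1$ if the machine halts, and at most $6-K<-30$ otherwise. This proves the first claim.

If the machine halts, a mechanism whose worst equilibrium is within $1$ of the guarantee has no equilibrium with $y_P\le6-K$. By Proposition~\ref{prop:bad}, it has at least as many outputs as the run has steps. A computable bound on the number of outputs would bound the length of halting runs, and so would decide the halting problem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Keep periods $1$ and $2$ of Section~\ref{sec:construction}, and let $A$ be its set of decisions. Let $\hat f(\nu)=\max_{a\in A}f(a,\nu)$. For $(a,p)\in A\times\Delta(\Omega)$, define a score and its maximal expected value by
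\[
\kappa((a,p),\omega)=f(a,\omega)+2p(\omega)-\|p\|^2\in[-2,2],\qquad\hat\kappa(\nu)=\max\kappa(\cdot,\nu)=\hat f(\nu)+\|\nu\|^2,
\]
where the norm is Euclidean. Mechanisms are offered in three further periods, in each of which $a^*$ is an isolated point. Formally, $T=6$ and $A_6$ is a singleton.
\begin{itemize}
\item In period $3$, the allocations are $A\cup\{a^*\}$. Payoffs are as before if $a_3\in A$. If $a_3=a^*$, then $\tilde u$ is replaced by $-10$ and $f$ by $-2$.
\item In period $4$, the allocations are $[-3,3]^\Omega\cup\{a^*\}$. A vector $\chi$ adds $-\chi_\omega$ to the agent's payoff and $2\chi_\omega$ to the principal's. The allocation $a^*$ adds $0$ and $-3$, respectively. After it, only $a^*$ is feasible and nothing more is added.
\item In period $5$, after $a_4\ne a^*$, the allocations are $(A\times\Delta(\Omega))\cup\{a^*\}$. An allocation $a_5\ne a^*$ adds $-\kappa(a_5,\omega)$ to the agent's payoff and $\kappa(a_5,\omega)$ to the principal's. The allocation $a^*$ adds $-3$ to both.
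\end{itemize}
The correspondence $E_3$ of this game is regular by Theorem~\ref{thm:recursion}. It suffices to show that it satisfies (P1)--(P3), where $u$ and $v^0$ remain those of Section~\ref{sec:construction}. In Steps 1 and 2, payoffs are net of those accrued in earlier periods. The properties we derive are preserved by convex combinations.

\emph{Step 1: Period $5$, after $a_4\ne a^*$, at belief $\nu$.} Let $\hat a$ maximize $\kappa(\cdot,\nu)$. A mechanism that always yields $\hat a$ is accepted by all types, since $-\kappa>-3$. It gives type $\omega$ the payoff $-\kappa(\hat a,\omega)$, and it guarantees the principal $\hat\kappa(\nu)$.

Consider any equilibrium of any mechanism, and let $\lambda$ be the distribution of $a_5$. Set $\kappa(a^*,\cdot)=3$, so that the agent always obtains $-\kappa$. Each type can imitate a type drawn from $\nu$, so $y_\omega\ge-\kappa(\lambda,\omega)$. Hence
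\[
y_P=-\sum_\omega\nu(\omega)y_\omega-6\lambda(a^*)\le\kappa(\lambda,\nu)-6\lambda(a^*)\le(1-\lambda(a^*))\hat\kappa(\nu)-3\lambda(a^*)\le\hat\kappa(\nu).
\]
So the guarantee equals $\hat\kappa(\nu)$, and the constant mechanism yields a point of $E_5$. For any equilibrium that meets the guarantee, all these inequalities are equalities. Thus every $y\in E_5$ has $y_P=\hat\kappa(\nu)$, and there is a lottery $\lambda$ over maximizers of $\kappa(\cdot,\nu)$ with $y_\omega\ge-\kappa(\lambda,\omega)$ for all $\omega$, with equality if $\nu(\omega)>0$.

\emph{Step 2: Period $4$, at belief $\nu$.} In any equilibrium of any mechanism, $0\le y_\omega\le5$, since rejection yields $0$. Consider an output with allocation $\chi$ and posterior $\nu'$. By Step 1, the principal obtains $2\chi\cdot\nu'+\hat\kappa(\nu')$, and the agent obtains $-\chi\cdot\nu'-\hat\kappa(\nu')$ on average. His payoff plus twice hers is $-\hat\kappa(\nu')$. At an output with allocation $a^*$, this sum is $-3\le-\hat\kappa(\nu')$. By convexity of $\hat\kappa$,
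\begin{equation}\label{eq:step2}
y_P+2\sum_\omega\nu(\omega)y_\omega\le-\hat\kappa(\nu).
\end{equation}

Let $\hat a$ maximize $\kappa(\cdot,\nu)$, and let $\zeta\in(0,1)$. Consider the mechanism with one input and one output, whose allocation is $\chi_\omega=-\kappa(\hat a,\omega)-\zeta$. In an equilibrium, let $\pi_\omega$ be the probability that type $\omega$ accepts. Let $\lambda$ be the lottery of Step 1 after acceptance, and let $\Delta_\omega=\kappa(\hat a,\omega)-\kappa(\lambda,\omega)$. Optimality of $\hat a$ at $\nu$, and of $\lambda$ at the posterior, gives
\[
\sum_\omega\nu(\omega)\Delta_\omega\ge0\ge\sum_\omega\nu(\omega)\pi_\omega\Delta_\omega.
\]
So $\sum_\omega\nu(\omega)(1-\pi_\omega)\Delta_\omega\ge0$. Accepting yields at least $\zeta+\Delta_\omega$, so a type who sometimes rejects has $\Delta_\omega\le-\zeta$. It follows that every type with positive probability accepts, and that the principal obtains $-\hat\kappa(\nu)-2\zeta$.

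Letting $\zeta\to0$ and using \eqref{eq:step2}, the guarantee is $-\hat\kappa(\nu)$. Hence every $y\in E_4$ has $y_P=-\hat\kappa(\nu)$ and $0\le y_\omega\le5$, with $y_\omega=0$ if $\nu(\omega)>0$. The same mechanism with $\zeta=0$, accepted by all and followed by $\hat a$, gives a point of $E_4$ with $y_\omega=0$ for every $\omega$.

\emph{Step 3: Period $3$, at $(h,\nu)$.} At an output with allocation $a_3$ and posterior $\nu'$, the principal obtains
\[
v^0(h,\nu')+f(a_3,\nu')-\hat f(\nu')-\|\nu'\|^2.
\]
The function $v^0(h,\cdot)$ is linear and $\|\cdot\|^2$ is strictly convex. So any equilibrium has $y_P\le v^0(h,\nu)-\|\nu\|^2$. Equality holds only if every output with positive probability has posterior $\nu$ and an allocation in $A$ that maximizes $f(\cdot,\nu)$.

A mechanism with one output, whose allocation is such a maximizer, is accepted by all types. Indeed, before past transfers, accepting yields at least $-1$ and rejecting yields at most $-10+5$. So the upper bound is the guarantee, and (P1) holds with $\psi(\nu)=-\|\nu\|^2$. Following these mechanisms by the point of $E_4$ with all $y_\omega=0$, and taking convex combinations, gives (P2).

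Finally, take an equilibrium that meets the guarantee. All its posteriors equal $\nu$, so all types with positive probability induce the same distribution of outputs. They thus induce the same lottery $\lambda$ over decisions, which is optimal at $\nu$. By Step 2, each of them obtains $u(h,\lambda,\omega)$. Any other type can imitate them and obtain at least $u(h,\lambda,\omega)$. This is (P3).
\end{proof}

\end{document}
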